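\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\renewcommand{\labelenumi}{(\roman{enumi})}
\renewcommand{\qedsymbol}{{\small\bf q.e.d.}}

\newcommand{\V}{{\mathbf V}}
\newcommand{\W}{{\mathbf W}}
\newcommand{\bU}{{\mathbf U}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\MM}{{\mathbb M}}
\newcommand{\La}{{\mathbb L}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\UU}{{\mathbb U}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\fh}{{\mathfrak h}}
\newcommand{\fb}{{\mathfrak b}}
\newcommand{\fs}{{\mathfrak s}}
\newcommand{\fpar}{{\mathfrak{par}}}
\newcommand{\fhom}{{\mathfrak{hom}}}
\newcommand{\FIN}{{\rm FIN}}
\newcommand{\FU}{\operatorname{FU}}
\newcommand{\add}{\operatorname{add}}
\newcommand{\cov}{\operatorname{cov}}
\newcommand{\ZFC}{{\sf ZFC}}
\newcommand{\CH}{{\sf CH}}
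\newcommand{\res}{{\upharpoonright}}
\newcommand{\conc}{{}^\frown}
\newcommand{\subs}{\subseteq}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{fct}[thm]{Fact}
\newtheorem{prob}[thm]{Problem}

\begin{document}

\title[The partition number of Hindman's theorem]{Restricted Laver forcing and the partition number of Hindman's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{{\bf 03E17 03E35} 03E05 05D10}

\begin{abstract}
We show that in the Mathias model some $\aleph_1$ colourings of the
finite sets of natural numbers have no common almost homogeneous block
sequence. Hence the partition number of Hindman's theorem is
consistently smaller than that of Ramsey's theorem, which settles a
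problem going back to Blass. The result holds in every countable group
of the ground model, and already for products of two terms. We also show
that it is compatible with $\add(\mathcal M)=\aleph_2$ and with all
countable powers of $\cP(\omega)/{\rm fin}$ having distributivity number
$\aleph_2$.
\end{abstract}
\maketitle

\section{INTRODUCTION}

A partition theorem provides a homogeneous object for one colouring. If
finitely many exceptions are tolerated, a diagonal argument usually
provides one object for countably many colourings. The first cardinal at
which this fails is a measure of how much the theorem demands. We
compare two such cardinals:
\begin{itemize}
\item For Ramsey's theorem, $\fpar$ is the least number of colourings
$[\omega]^2\to2$ for which no infinite set is simultaneously almost
homogeneous.
\item For Hindman's theorem \cite{Hi74}, $\fpar_H$ is the least number of
$2$-colourings of the non-empty finite subsets of $\omega$ for which no
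block sequence is simultaneously almost homogeneous.\footnote{That is,
for each of the colourings, all finite unions of sufficiently late blocks
have one colour. Precise definitions are given in
Section~\ref{sec:def}.}
\end{itemize}

The first cardinal was computed by Blass ({\sl cf.}~\cite{Bl93} \&
\cite[Section~3]{Bl10}):

\begin{thm}\label{thm:blass}
$\fpar=\min\{\fb,\fs\}$.
\end{thm}

Blass suggested forming the corresponding cardinals for stronger
partition theorems, Hindman's among them. It is easy to see that
$\fpar_H\le\fpar$, and to our knowledge the converse has remained open:

\begin{prob}\label{prob}
Does $\ZFC$ prove $\fpar_H=\fpar$?
\end{prob}

The closest earlier results concern distributivity. Let $\fh_n$ be the
distributivity number of $(\cP(\omega)/{\rm fin})^n$, and let $\fh_\FIN$
be that of the block sequences ordered by almost condensation. The first
of the following statements is due to Shelah and Spinas \cite{ShSp00},
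the other two to Brendle and Garc\'\i a-\'Avila \cite{BrGa17}.

\begin{thm}\label{thm:old}\
\begin{enumerate}
\item In the Mathias model, $\fh_2=\aleph_1$ and $\fh=\aleph_2$.
\item $\fh_\FIN\le\fh_2$.
\item It is consistent that $\fh_3<\fh_\FIN$.
\end{enumerate}
\end{thm}

In a similar vein, Spinas \cite{Sp97} separated the distributivity
number of the infinite partitions of $\omega$ from $\fh$, and Raghavan and
Stepr\=ans \cite{RaSt23} produced a model with many Ramsey ultrafilters
and no stable ordered-union ultrafilter. Theorem~\ref{thm:old} gives
$\fh_\FIN=\aleph_1$ in the Mathias model. But $\fh_\FIN$ is only a
\emph{lower} bound for $\fpar_H$, so this leaves Problem~\ref{prob}
untouched. We shall answer it in the negative:

\begin{thm}\label{thm:A}
In the Mathias model, $\fpar_H=\aleph_1$ and $\fh=\fpar=\aleph_2$.
\end{thm}

The reason is not that $\fh_2$ is small in this model:

\begin{thm}\label{thm:B}
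If $\ZFC$ is consistent, then so is $\ZFC$ together with
$$\fh_\FIN=\fpar_H=\aleph_1\quad\text{and}\quad
\fh_\omega=\add(\mathcal M)=2^{\aleph_0}=\aleph_2\,.$$
In particular, it is consistent that $\fh_\FIN<\fh_n$ for all $n\ge1$.
\end{thm}

In both models, the colourings of the ground model already defeat the
fragment of Hindman's theorem which deals with unions of at most two
blocks. The same is true of finite sums of integers, and of finite
products in any countable group of the ground model
(Theorem~\ref{thm:groups}).

\bigskip

Our method is the one on which Halbeisen and L\"owe \cite{HaLo01} base
their study of the dual Ramsey property. One splits a Mathias-type
forcing into a $\sigma$-closed part, which adds an ultrafilter, and a
part restricted to that ultrafilter. One then isolates a combinatorial
property of the generic ultrafilter, and exchanges the restricted
Mathias forcing for a restricted Laver forcing. They carry this out for
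partitions. We need the classical form of the exchange, which is due to
Judah and Shelah \cite[Theorem~1.20\,(i)]{JuSh89}:

\begin{thm}\label{thm:JS}
If $\cU$ is a Ramsey ultrafilter, then Mathias forcing restricted to
$\cU$ and Laver forcing restricted to $\cU$ are equivalent.
\end{thm}

The property we isolate says that limits along the ultrafilter do not
lead out of the {\bf scattered sets} of the ground model. In Laver form,
a name can be analysed by taking such limits one node at a time. The
outcome is that, in the extension, every infinite subset of the group
meets some scattered set of the ground model in an infinite set. A
sequence which is homogeneous in Hindman's sense for all ground model
colourings cannot do this.

Several ingredients have known ancestors. Scattered subsets of groups
were studied by Banakh, Protasov and Slobodianiuk \cite{BaPrSl15}, and
our inductive definition follows the thin-completion of Banakh and
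Lyaskovska \cite{BaLy11}. Our preservation property is modelled on the
strong preservation of tight families of Guzm\'an, Hru\v s\'ak and
T\'ellez \cite{GuHrTe20}. The argument on stems in
Lemma~\ref{lm:laver} is a rank argument in the style of
\cite{BaDo85} and \cite{BrHr09}.

\medskip

Section~\ref{sec:def} collects the definitions.
Section~\ref{sec:scat} contains everything that has to be known about
scattered sets. In Section~\ref{sec:pres} we prove an iteration theorem,
and in Section~\ref{sec:laver} we show that it applies to Mathias
forcing and to some of its relatives. The two models are discussed in
Section~\ref{sec:models}. The appendix recalls the proofs of the
elementary inequalities for $\fpar_H$.

We do not decide the dual question, whether the homogeneity number
$\fhom_H$ of Hindman's theorem ({\sl cf.}~\cite{FeHr18}) can exceed its
counterpart $\fhom$ for Ramsey's theorem.

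\section{DEFINITIONS AND NOTATIONS}\label{sec:def}
\setcounter{subsection}{-1}

\subsection{Set-theoretic notation}

For cardinal characteristics we follow \cite{Bl10}, and for proper
forcing \cite{Ab10}. Stronger conditions are smaller. ``Almost all''
means ``all but finitely many''.

The ground model is $\V$, and $\W$ denotes either $\V$ or a forcing
extension of $\V$. The letter $\chi$ stands for a sufficiently large
regular cardinal.\footnote{Our arguments work whenever $H(\chi)$
contains the first few iterated power sets of the objects under
discussion. So a single $\chi$ serves for a whole iteration and for all
its iterands.} We freely use that $M[G]\prec H(\chi)^{\W[G]}$ whenever
$M\prec H(\chi)^\W$ contains the forcing, and that $M[G]\cap\W=M$ if $G$
contains an $M$-generic condition.

\subsection{Block sequences and homogeneity}

Let $\FIN$ be the set of non-empty finite subsets of $\omega$. A {\bf
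block sequence} is a sequence $X=\la x_i:i\in\omega\ra$ in $\FIN$ with
$\max x_i<\min x_{i+1}$ for all $i$. We write $\FU(X)$ for the set of
non-empty finite unions of its terms. The sequence $X$ is {\bf almost
homogeneous} for $c:\FIN\to2$ if $c$ is constant on
$\FU(\la x_i:i\ge n\ra)$ for some $n$. Thus $\fpar_H$ is the least size
of a family of colourings such that no block sequence is almost
homogeneous for all of them.

A block sequence $Y$ is an {\bf almost condensation} of $X$ if almost
all terms of $Y$ lie in $\FU(X)$. The {\bf distributivity number} of a
preorder is the least size of a family of dense open sets whose
intersection is not dense. For almost condensation it is denoted by
$\fh_\FIN$.

\smallskip

Let $\Gamma$ be a group. A sequence $\la x_i:i\in\omega\ra$ of distinct
elements of $\Gamma$ is {\bf weakly homogeneous} for $c:\Gamma\to2$ if
there is an $\varepsilon\in2$ such that for almost all $i$,
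$$c(x_i)=\varepsilon\quad\text{and}\quad c(x_ix_j)=\varepsilon
\text{ for almost all }j\,.$$
Consider the group $([\omega]^{<\omega},\triangle)$. There the product of
two disjoint sets is their union, so a block sequence which is almost
homogeneous for $c\res\FIN$ is weakly homogeneous for $c$.

\subsection{Mathias forcing and restricted Laver forcing}

For $1\le I\le\omega$, let $\UU_I$ be the set of all functions
$a:I\to[\omega]^\omega$, ordered by
$$a\le b\iff a(i)\subs^* b(i)\text{ for all }i\in I\,.$$
This forcing notion is $\sigma$-closed, and $\fh_I$ is its
distributivity number. We have $\fh_1=\fh$ and
$\fh_\omega\le\fh_n\le\fh\le\min\{\fb,\fs\}$. A generic filter $H$ for
$\UU_I$ induces the free ultrafilters
$$\cU_i:=\{A\subs\omega: a(i)\subs^*A\text{ for some }a\in H\}
\qquad(i\in I)\,.$$

Let $\bU=\la\bU(n):n\in\omega\ra$ be a sequence of free ultrafilters on
$\omega$. A condition of the {\bf restricted Laver forcing} $\La_\bU$ is
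a tree $T$ of finite increasing sequences of natural numbers with a node
$s$, its {\bf stem}, such that
\begin{itemize}
\item[($\alpha$)] every node of $T$ is comparable with $s$, and
\item[($\beta$)] $\{j:t\conc j\in T\}\in\bU(|t|)$ for all $t\in T$ with
$t\supseteq s$.
\end{itemize}
The order is inclusion. The intersection of two conditions with stem $s$
is again a condition with stem $s$, so $\La_\bU$ is $\sigma$-centred.
The union of the stems in a generic filter is an increasing function
$\ell\in\omega^\omega$. If $\bU$ is constant with value $\cU$, we write
$\La_\cU$.

Mathias forcing is denoted by $\MM$. By \cite{Ma77}, $\MM$ is equivalent
to $\UU_1$ followed by Mathias forcing restricted to $\cU_0$, and
$\cU_0$ is a Ramsey ultrafilter. So Theorem~\ref{thm:JS} yields

\begin{fct}\label{fct:factor}
$\MM$ is equivalent to $\UU_1*\La_{\dot\cU_0}$.
\end{fct}

The {\bf Mathias model} is the extension of a model of $\CH$ by the
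countable support iteration of $\MM$ of length $\omega_2$.

\subsection{Scattered sets}

{\it From now on, $\Gamma$ is a fixed countably infinite group in $\V$,
with identity $e$.} We also fix finite sets $K_0\subs K_1\subs\cdots$
with $e\in K_n=K_n^{-1}$ and $\bigcup_nK_n=\Gamma$. For $C\subs\Gamma$
and $g\in\Gamma$, let
$$\partial_gC:=C\cap g^{-1}C=\{x\in C:gx\in C\}\,.$$
We call $C$ {\bf $n$-separated} if $\partial_gC=\emptyset$ for all
$g\in K_n\setminus\{e\}$.

Working in $\V$, put $\cS_0:=\{\emptyset\}$. For $0<\xi<\omega_1$, let
$\cS_\xi$ consist of the finite unions of sets $C\subs\Gamma$ such that
$$\partial_gC\in\bigcup_{\eta<\xi}\cS_\eta\quad\text{for all }g\ne e\,.$$
The members of $\cS:=\bigcup_{\xi<\omega_1}\cS_\xi$ are called {\bf
scattered}. The family $\cS$ is never reinterpreted: in every extension,
$\cS$ denotes this set from $\V$.

A {\bf $\V$-ultrafilter} is an ultrafilter of the Boolean algebra
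$\cP(\Gamma)\cap\V$; it need not belong to $\V$. A $\V$-ultrafilter $q$
is {\bf recurrent} if for every $C\in q$ there is a $g\ne e$ with
$\partial_gC\in q$.

\subsection{Tests and guards}

The following definitions are made in $\W$. A {\bf subideal} is a set
$J\subs\cS$ which contains $\emptyset$, is closed under finite unions,
and contains every member of $\cS$ that is included in one of its
members. It is {\bf proper} if $J\ne\cS$. A subideal $J$ is a {\bf test}
if
$$\text{for every }D\in\cS\text{ there is a }C\in\cS\setminus J
\text{ with }C\cap D=\emptyset\,.$$

By a {\bf small model} we mean a countable $M\prec H(\chi)^\W$ with
$\Gamma,\cS\in M$. A set $S\in\cS$ {\bf guards} $M$ if for every test
$J\in M$ there is a $C\in M\cap(\cS\setminus J)$ with $C\subs S$.

A forcing notion $\QQ\in\W$ {\bf preserves guards} if the following
holds. Whenever $M$ is a small model with $\QQ\in M$, $S$ guards $M$,
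and $p\in\QQ\cap M$, there is an $M$-generic condition $q\le p$ which
forces that $S$ guards $M[\dot G]$.

This property passes from a forcing notion to an equivalent one, as long
as both belong to the models considered; by elementarity, an isomorphism
of their completions can then be found in $M$. We use this only for
definable forcing notions.

\subsection{Absorbing ultrafilters}

A free ultrafilter $\cU\in\W$ on $\omega$ is {\bf absorbing} if for
every sequence $\la J_j:j\in\omega\ra\in\W$ of proper subideals there is
a $C\in\cS$ such that
$$\{j:C\notin J_j\}\in\cU\,.$$
In other words, the limit along $\cU$ of proper subideals is proper.

\section{ON SCATTERED SETS}\label{sec:scat}

In this section we show that scattered sets are too small to lie in a
recurrent $\V$-ultrafilter, and yet large enough to guard any small
model in $\V$.

\begin{fct}\label{fct:ideal}
In $\V$, the family $\cS$ is closed under subsets, finite unions and
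left translations, and it contains all finite sets. If
$\partial_gC\in\cS$ for all $g\ne e$, then $C\in\cS$.
\end{fct}

\begin{proof}
The operation $\partial_g$ is monotone, and it satisfies
$\partial_gC\subs C$ and $\partial_g(hC)=h\,\partial_{h^{-1}gh}C$. By
induction on $\xi$, the families $\cS_\xi$ therefore increase and have
the three closure properties. Singletons belong to $\cS_1$. The last
assertion holds because $\Gamma$ is countable.
\end{proof}

\begin{fct}\label{fct:rec}
In any extension of $\V$, a recurrent $\V$-ultrafilter contains no
scattered set.
\end{fct}

\begin{proof}
Suppose that $q$ is recurrent and that $\xi$ is least with
$q\cap\cS_\xi\ne\emptyset$. Then $\xi>0$. Since $q$ contains one term of
any finite union which it contains, there is a $C\in q$ with
$\partial_gC\in\bigcup_{\eta<\xi}\cS_\eta$ for all $g\ne e$. One of the
sets $\partial_gC$ lies in $q$, contrary to the choice of $\xi$.
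\end{proof}

There is a free idempotent ultrafilter on $\Gamma$ ({\sl
cf.}~\cite{HiSt12}), and such an ultrafilter is recurrent. Hence
$\Gamma\notin\cS$, and $\{\emptyset\}$ is a test. In particular, any
test in $M[G]$ is the value of a name in $M$ which every condition
forces to be a test.

\begin{lm}\label{lm:union}
Let $\la C_n:n\in\omega\ra\in\V$ be a sequence of scattered sets.
Suppose that each $C_n$ is $n$-separated and disjoint from
$K_n(C_0\cup\dots\cup C_{n-1})$. Then $S:=\bigcup_nC_n$ is scattered.
\end{lm}

\begin{proof}
Let $g\in K_n\setminus\{e\}$ and $x\in\partial_gS$, say $x\in C_i$ and
$gx\in C_j$. Suppose that $m:=\max\{i,j\}\ge n$, so that
$g,g^{-1}\in K_m$. If $i=j$, then $C_m$ is not $m$-separated. If $i<j$,
then $gx\in C_m\cap K_mC_i$. If $j<i$, then $x\in C_m\cap K_mC_j$. All
three cases are excluded. Thus
$$\partial_gS\subs C_0\cup\dots\cup C_{n-1}\in\cS\,.$$
As $g\ne e$ was arbitrary, Fact~\ref{fct:ideal} shows that $S\in\cS$.
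\end{proof}

\begin{prop}\label{prop:guard}
In $\V$, every small model $N$ is guarded by some $S\in\cS$.
\end{prop}

\begin{proof}
For each $n$, the graph on $\Gamma$ with the edges $\{x,gx\}$, where
$g\in K_n\setminus\{e\}$, has bounded degree and hence finite chromatic
number. So $\Gamma$ is a finite union of $n$-separated sets.

Let $\la J_n:n\in\omega\ra$ list the tests in $N$. Suppose that
$C_0,\dots,C_{n-1}\in N\cap\cS$ have been chosen. Then
$D:=K_n(C_0\cup\dots\cup C_{n-1})$ belongs to $N\cap\cS$. There is a
$C\in\cS\setminus J_n$ disjoint from $D$. If we split $C$ into finitely
many $n$-separated pieces, then one of the pieces is not in $J_n$. By
elementarity, we can therefore choose an $n$-separated set
$C_n\in N\cap(\cS\setminus J_n)$ disjoint from $D$.

By Lemma~\ref{lm:union}, $S:=\bigcup_nC_n$ is scattered, and it clearly
guards $N$.
\end{proof}

\section{ON FORCING NOTIONS WHICH PRESERVE GUARDS}\label{sec:pres}

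We begin with the observation that a guard can be used to deal with one
name for a test at a time.

\begin{fct}\label{fct:step}
Suppose that $S$ guards the small model $M$, that $\QQ$, $p\in\QQ$ and
$\dot J$ belong to $M$, and that $p$ forces $\dot J$ to be a test. Then
there are $p'\le p$ in $M$ and $C\in M\cap\cS$ with $C\subs S$ and
$p'\Vdash C\notin\dot J$.
\end{fct}

\begin{proof}
The set $J:=\{C\in\cS:p\Vdash C\in\dot J\}$ is a subideal and belongs to
$M$. For $D\in\cS$, there is a set $C\in\cS$ disjoint from $D$ such that
some extension of $p$ forces $C\notin\dot J$. Hence $J$ is a test. Take
$C\in M\cap(\cS\setminus J)$ with $C\subs S$, and find $p'$ in $M$ by
elementarity.
\end{proof}

\begin{lm}\label{lm:easy}
Countable forcing notions and $\sigma$-closed forcing notions preserve
guards.
\end{lm}

\begin{proof}
Let $M$, $S$ and $p$ be as in the definition. If $\QQ$ is countable,
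then $\QQ\subs M$ and every condition is $M$-generic. For each name
$\dot J\in M$ for a test, the conditions $p'$ provided by
Fact~\ref{fct:step} are dense. So $p$ itself is as required.

If $\QQ$ is $\sigma$-closed, list the dense open subsets of $\QQ$ in $M$
as $\cD_n$, and the names for tests in $M$ as $\dot J_n$. By
Fact~\ref{fct:step}, there are $p\ge p_0\ge p_1\ge\cdots$ and
$C_n\in M\cap\cS$ such that $p_n\in M\cap\cD_n$, $C_n\subs S$ and
$p_n\Vdash C_n\notin\dot J_n$. Let $q$ be a lower bound of this
sequence.
\end{proof}

The next proof is the usual proof of the preservation of properness
({\sl cf.}~\cite[Section~2]{Ab10}), with one more task at each step.

\begin{thm}\label{thm:iter}
Let $\la\PP_\alpha,\dot\QQ_\alpha:\alpha<\delta\ra\in\W$ be a countable
support iteration with limit $\PP_\delta$, in which each
$\dot\QQ_\alpha$ is forced to be proper and to preserve guards. Then
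$\PP_\delta$ preserves guards.
\end{thm}

\begin{proof}
Let $N$ be a small model containing the iteration, and let $S$ guard
$N$. Call $q\in\PP_\alpha$ {\bf safe} if it is $N$-generic and forces
that $S$ guards $N[\dot G_\alpha]$. We prove the following by induction
on $\beta\in N\cap(\delta+1)$; the case $\alpha=0$, $\beta=\delta$ is
the theorem.

\begin{quote}
Let $\alpha\le\beta$ be in $N$, let $q\in\PP_\alpha$ be safe, and let
$\dot p$ be a $\PP_\alpha$-name such that $q$ forces
$\dot p\in N\cap\PP_\beta$ and $\dot p\res\alpha\in\dot G_\alpha$. Then
there is a safe $r\in\PP_\beta$ with $r\res\alpha=q$ and
$r\Vdash\dot p\in\dot G_\beta$.
\end{quote}

We may assume that $\alpha<\beta$. If $\beta=\gamma+1$, the induction
hypothesis for $\dot p\res\gamma$ gives a safe $r'\in\PP_\gamma$
extending $q$. Suppose that $r'\in G_\gamma$. Then $M:=N[G_\gamma]$ is a
small model guarded by $S$, and it contains $\QQ_\gamma$ and the value
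of the last coordinate of $\dot p$. Since $\QQ_\gamma$ preserves guards,
this value has an $M$-generic extension forcing that $S$ remains a
guard. Let $r$ be $r'$ followed by a name for such an extension.

\smallskip

Now let $\beta$ be a limit. Choose $\alpha=\alpha_0<\alpha_1<\cdots$ in
$N$, cofinal in $N\cap\beta$. List the dense open subsets of $\PP_\beta$
in $N$ as $\cD_n$, and the $\PP_\beta$-names for tests in $N$ as
$\dot J_n$. Put $q_0:=q$ and $\dot p_0:=\dot p$. We construct safe
conditions $q_n\in\PP_{\alpha_n}$ with $q_{n+1}\res\alpha_n=q_n$, and
names $\dot p_n$ such that $q_n$ forces $\dot p_n\in N\cap\PP_\beta$ and
$\dot p_n\res\alpha_n\in\dot G_{\alpha_n}$.

Given $q_n$ and $\dot p_n$, work in $\W[G_{\alpha_n}]$ with
$q_n\in G_{\alpha_n}$, and let $p_n$ be the value of $\dot p_n$. Regard
$\dot J_n$ as a name for the quotient forcing
$$\{p\in\PP_\beta:p\res\alpha_n\in G_{\alpha_n}\}\,.$$
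Since $S$ guards $N[G_{\alpha_n}]$, Fact~\ref{fct:step} yields a
condition $p_{n+1}\le p_n$ of the quotient and a scattered set
$C\subs S$, both in $N[G_{\alpha_n}]$, such that $p_{n+1}$ forces
$C\notin\dot J_n$. By elementarity we may take $p_{n+1}\in\cD_n$. As
$q_n$ is $N$-generic, $p_{n+1}$ and $C$ lie in $N$. Let $\dot p_{n+1}$
be a $\PP_{\alpha_n}$-name for $p_{n+1}$. We obtain $q_{n+1}$ by
applying the induction hypothesis at $\alpha_{n+1}$ to $q_n$ and
$\dot p_{n+1}\res\alpha_{n+1}$.

Let $r\in\PP_\beta$ be the union of the $q_n$, continued trivially. It
forces that $\dot p_n\res\alpha_m\in\dot G_{\alpha_m}$ for all $m\ge n$,
and that the support of $\dot p_n$ is contained in $N\cap\beta$. Hence,
as in the proof for properness, $r$ forces $\dot p_n\in\dot G_\beta$ for
all $n$. Therefore $r$ is $N$-generic, and it forces that for each $n$
some $C\in N\cap\cS$ with $C\subs S$ is not in $\dot J_n$. So $r$ is
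safe.
\end{proof}

The successor step of this proof also shows that a two-step iteration of
forcing notions which preserve guards does so too. Our interest in
guards comes from

\begin{prop}\label{prop:tall}
If $\PP\in\V$ preserves guards, then $\PP$ forces that every infinite
$E\subs\Gamma$ has infinite intersection with some $S\in\cS$.
\end{prop}

\begin{proof}
Suppose that $p$ forces $\dot E$ to be a counterexample. Take a small
model $N$ containing $\PP$, $p$ and $\dot E$, and let $S$ guard $N$ by
Proposition~\ref{prop:guard}. Let $G$ be generic with $p\in G$ such that
$S$ guards $N[G]$. For each $n$, the subideal
$$J_n:=\{C\in\cS:C\cap E\subs K_n\}$$
belongs to $N[G]$. It is a test: if $D\in\cS$, then $E\cap D$ is finite,
so there is an $x\in E\setminus(D\cup K_n)$, and $\{x\}\notin J_n$.
Consequently $S\cap E\not\subs K_n$ for all $n$. Thus $S\cap E$ is
infinite, a contradiction.
\end{proof}

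\section{ON $\La_\bU$ FOR ABSORBING ULTRAFILTERS}\label{sec:laver}

We now treat the two factors of Mathias forcing. The first one produces
absorbing ultrafilters, and these are what the second one needs.

\begin{lm}\label{lm:generic}
Suppose that in $\W$ some small model has a guard, and let
$1\le I\le\omega$. Then $\UU_I$ forces that $\dot\cU_i$ is absorbing for
every $i\in I$.
\end{lm}

\begin{proof}
Let $S$ guard $M$, and suppose that the conclusion fails. By
elementarity, $M$ contains a condition $a$, an index $i$ and a sequence
of names $\la\dot J_j:j\in\omega\ra$ such that $a$ forces each
$\dot J_j$ to be a proper subideal and
\begin{equation}\label{eq:bad}
a\Vdash\{j:D\in\dot J_j\}\in\dot\cU_i\qquad\text{for all }D\in\cS\,.
\end{equation}

For $b\le a$ and $k\in\omega$, consider the subideal
$$J(b,k):=\{C\in\cS:b\Vdash C\in\dot J_j\text{ for all }
j\in b(i)\setminus k\}\,.$$
We claim that it is a test. Let $D\in\cS$. The condition $b$ forces
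$b(i)\setminus k\in\dot\cU_i$. So by (\ref{eq:bad}) there are $b'\le b$
and $j\in b(i)\setminus k$ with $b'\Vdash D\in\dot J_j$. As $\dot J_j$
is forced to be proper, we may also assume that
$b'\Vdash C\notin\dot J_j$ for a particular $C\in\cS$. Then
$b'\Vdash C\setminus D\notin\dot J_j$, and hence
$C\setminus D\notin J(b,k)$. This proves the claim.

\smallskip

We now choose conditions $a=b_0\ge b_1\ge\cdots$ in $M$ and numbers
$j_0<j_1<\cdots$ such that
$$j_n\in b_n(i)\,,\qquad b_{n+1}(i)\subs b_n(i)\,,\qquad
b_{n+1}\Vdash S\notin\dot J_{j_n}\,.$$
Given $b_n$, let $k$ exceed all numbers chosen so far. The test
$J(b_n,k)$ belongs to $M$, so there is a scattered set $C\in M$ with
$C\subs S$ and $C\notin J(b_n,k)$. By elementarity, there are
$j_n\in b_n(i)\setminus k$ and $b_{n+1}\le b_n$ in $M$ with
$b_{n+1}\Vdash C\notin\dot J_{j_n}$. Then $b_{n+1}$ also forces
$S\notin\dot J_{j_n}$. Removing finitely many points from $b_{n+1}(i)$
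gives an equivalent condition with $b_{n+1}(i)\subs b_n(i)$.

The set $B:=\{j_n:n\in\omega\}$ is almost contained in every $b_n(i)$.
So the $b_n$ have a lower bound $b$ with $b(i)=B$. This condition forces
that $B\in\dot\cU_i$ and that $S\notin\dot J_j$ for all $j\in B$, which
contradicts (\ref{eq:bad}) for $D=S$.
\end{proof}

\begin{lm}\label{lm:laver}
If every term of $\bU$ is absorbing, then $\La_\bU$ preserves guards.
\end{lm}

\begin{proof}
Let $\dot J$ be a name for a test. For each finite increasing sequence
$s$, put
$$J_s:=\{C\in\cS:\text{some condition with stem $s$ forces }
C\in\dot J\}\,.$$
This is a subideal, because two conditions with stem $s$ have a common
extension with stem $s$. Passing from a tree to the parts above the
successors of its stem, we see that
\begin{equation}\label{eq:limit}
C\in J_s\quad\Longrightarrow\quad
\{j:C\in J_{s\conc j}\}\in\bU(|s|)\,.
\end{equation}

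We show that every $J_s$ is a test. Fix $D\in\cS$, and let $Z$ be the
set of those $s$ for which some $C\in\cS\setminus J_s$ is disjoint from
$D$. It has the following two properties.
\begin{enumerate}
\item Every condition has an extension whose stem is in $Z$.
\item If $A:=\{j:s\conc j\in Z\}\in\bU(|s|)$, then $s\in Z$.
\end{enumerate}
For (i), extend the given condition to a $T$ which forces
$C\notin\dot J$ for a particular $C\in\cS$ disjoint from $D$. If $t$ is
the stem of $T$, then $T$ is compatible with all conditions with stem
$t$, and so $C\notin J_t$.

For (ii), let $J'_j:=\{C\in\cS:C\setminus D\in J_{s\conc j}\}$ for
$j\in A$, and let $J'_j:=\{\emptyset\}$ for $j\notin A$. These are
proper subideals. Since $\bU(|s|)$ is absorbing, there is a $C\in\cS$
with
$$\{j\in A:C\setminus D\notin J_{s\conc j}\}\in\bU(|s|)\,.$$
By (\ref{eq:limit}), $C\setminus D\notin J_s$, and hence $s\in Z$.

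Suppose now that $s\notin Z$. By (ii), every $t\notin Z$ satisfies
$\{j:t\conc j\notin Z\}\in\bU(|t|)$. So we can build, level by level, a
condition with stem $s$ in which no node extending $s$ lies in $Z$. This
contradicts (i). Thus $Z$ contains every $s$, and since $D$ was
arbitrary, every $J_s$ is a test.

\smallskip

Let $S$ guard a small model $M$ containing $\La_\bU$, and let
$\dot J\in M$. Let $T$ be any condition, not necessarily in $M$, and let
$s$ be its stem. The test $J_s$ belongs to $M$, so there is a
$C\in M\cap(\cS\setminus J_s)$ with $C\subs S$. By the definition of
$J_s$, some extension of $T$ forces $C\notin\dot J$. It follows that
every condition forces $S$ to guard $M[\dot G]$. Finally, every
condition is $M$-generic by the countable chain condition.
\end{proof}

\begin{thm}\label{thm:step}
Let $1\le I\le\omega$ and $\iota:\omega\to I$, and let $\dot\bU$ be the
$\UU_I$-name for $\la\cU_{\iota(n)}:n\in\omega\ra$. Then, in any $\W$,
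the forcing notion $\UU_I*\La_{\dot\bU}$ preserves guards. In
particular, Mathias forcing preserves guards.
\end{thm}

\begin{proof}
If no small model has a guard, there is nothing to prove. Otherwise
$\UU_I$ forces all terms of $\dot\bU$ to be absorbing, by
Lemma~\ref{lm:generic}. The first factor preserves guards by
Lemma~\ref{lm:easy}, and the second by Lemma~\ref{lm:laver}. The
assertion about $\MM$ is the case $I=1$, by Fact~\ref{fct:factor}.
\end{proof}

\section{HINDMAN'S THEOREM IN TWO MODELS}\label{sec:models}

The group $\Gamma$ was arbitrary, and the forcing notions of
Theorem~\ref{thm:step} do not depend on it. We can therefore state the
outcome for all groups at once.

\begin{thm}\label{thm:groups}
Let $\PP\in\V$ be a countable support iteration, each of whose iterands
is Mathias forcing, Cohen forcing, one of the forcing notions of
Theorem~\ref{thm:step}, or a finite iteration of these. Let $G$ be
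$\PP$-generic, and let $\Gamma\in\V$ be a countably infinite group. Then
the following hold in $\V[G]$.
\begin{enumerate}
\item Every infinite subset of $\Gamma$ has infinite intersection with a
scattered set from $\V$.
\item No sequence is weakly homogeneous for all colourings
$c:\Gamma\to2$ in $\V$.
\item If $\V\models\CH$, then $\fh_\FIN=\fpar_H=\aleph_1$.
\end{enumerate}
\end{thm}

\begin{proof}
All iterands are proper. By Lemma~\ref{lm:easy},
Theorem~\ref{thm:step} and Theorem~\ref{thm:iter}, $\PP$ preserves
guards. So (i) follows from Proposition~\ref{prop:tall}.

For (ii), suppose that $\la x_i:i\in\omega\ra$ is weakly homogeneous for
all colourings in $\V$. Then
$$q:=\{C\in\cP(\Gamma)\cap\V:x_i\in C\text{ for almost all }i\}$$
is a $\V$-ultrafilter. Let $C\in q$. Weak homogeneity for the
characteristic function of $C$ gives an $i$ such that $x_i\ne e$ and
$x_ix_j\in C$ for almost all $j$. Thus $x_i^{-1}C\in q$, and so
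$\partial_{x_i}C\in q$. This shows that $q$ is recurrent. On the other
hand, by (i) some $S\in\cS$ contains infinitely many $x_i$, and then
$S\in q$. This contradicts Fact~\ref{fct:rec}.

For (iii), apply (ii) to the group $([\omega]^{<\omega},\triangle)$. No
block sequence is almost homogeneous for all colourings of $\FIN$ in
$\V$, and there are $\aleph_1$ such colourings. So
$\fpar_H\le\aleph_1$, and Proposition~\ref{prop:zfc} gives the rest.
\end{proof}

With $\Gamma=\mathbb Z$, part (ii) is the corresponding statement about
the finite sums theorem, even for sums of at most two terms.

\begin{proof}[Proof of Theorem \ref{thm:A}]
In the Mathias model we have $\fh=2^{\aleph_0}=\aleph_2$ ({\sl
cf.}~\cite[Section~11]{Bl10}). Hence $\fb=\fs=\aleph_2$, and
$\fpar=\aleph_2$ by Theorem~\ref{thm:blass}. By
Theorem~\ref{thm:groups}\,(iii), $\fpar_H=\aleph_1$.
\end{proof}

For the second model we recall some standard facts ({\sl
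cf.}~\cite{Ab10} \& \cite[Section~11]{Bl10}). Assume $\CH$, and iterate
proper forcing notions with dense subsets of size at most
$2^{\aleph_0}$, with countable support and length $\omega_2$. Then the
iteration has the $\aleph_2$-chain condition, and $\CH$ holds in
$\V[G_\alpha]$ for all $\alpha<\omega_2$. Moreover, if
$\alpha\le\omega_2$ has uncountable cofinality, then every real of
$\V[G_\alpha]$ appears at an earlier stage.

\begin{proof}[Proof of Theorem \ref{thm:B}]
Start with $\V\models\CH$. Fix $\iota:\omega\to\omega$ taking every value
infinitely often, and let $\CC$ be Cohen forcing. Iterate
$$\QQ:=\UU_\omega*\La_{\dot\bU}*\CC$$
with countable support and length $\omega_2$, where $\dot\bU$ is as in
Theorem~\ref{thm:step}. As $\UU_\omega$ adds no reals, $\QQ$ has a dense
subset of size $2^{\aleph_0}$. So cardinals are preserved, and
$2^{\aleph_0}=\aleph_2$ in $\V[G]$. By Theorem~\ref{thm:groups}\,(iii),
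we have $\fh_\FIN=\fpar_H=\aleph_1$ there.

To see that $\fh_\omega=\aleph_2$, let $\la\cD_\xi:\xi<\omega_1\ra$ be
dense open subsets of $\UU_\omega$ in $\V[G]$. Below any of its
conditions, $\UU_\omega$ looks like itself. So it suffices to show that
$\bigcap_\xi\cD_\xi\ne\emptyset$.

We use the usual reflection argument. Up to equivalence, each stage
$\beta<\omega_2$ has only $\aleph_1$ names for elements of
$\UU_\omega$. For each such name $\dot a$ and each $\xi$, fix a maximal
antichain deciding whether $\dot a\in\dot\cD_\xi$, and a name for an
extension of $\dot a$ in $\dot\cD_\xi$. By the chain condition, all these
objects belong to some stage $f(\beta)<\omega_2$. Let $\alpha<\omega_2$
have cofinality $\omega_1$ and be closed under $f$. Then each
$\cD_\xi\cap\V[G_\alpha]$ belongs to $\V[G_\alpha]$ and is dense in the
$\UU_\omega$ of that model.

The $\UU_\omega$-generic filter added at stage $\alpha$ therefore
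contains some $a_\xi\in\cD_\xi$ for every $\xi$. Let $\ell$ be the
$\La_\bU$-generic function added at this stage, and put
$$b(i):=\{\ell(n):\iota(n)=i\}\qquad(i\in\omega)\,.$$
If $A\in\cU_i$, then any condition of $\La_\bU$ can be thinned out so
that, above its stem, all successors at levels $n$ with $\iota(n)=i$ are
taken from $A$. Hence $b(i)\subs^*A$. As $a_\xi(i)\in\cU_i$ for all $i$,
we get $b\le a_\xi$, and so $b\in\cD_\xi$ for all $\xi$.

Thus $\fh_\omega=\aleph_2$, and therefore also $\fh_n=\fb=\aleph_2$.
Cohen reals are added at every stage, so $\cov(\mathcal M)=\aleph_2$. It
follows that
$\add(\mathcal M)=\min\{\fb,\cov(\mathcal M)\}=\aleph_2$.
\end{proof}

\section{Appendix: The elementary bounds for $\fpar_H$}

The following inequalities are known. We include the short proofs, since
the first two were used above and the third explains
Problem~\ref{prob}.

\begin{prop}\label{prop:zfc}
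$\aleph_1\le\fh_\FIN\le\fpar_H\le\fpar$.
\end{prop}

\begin{proof}
A diagonal argument shows that almost condensation is $\sigma$-closed,
so $\aleph_1\le\fh_\FIN$. For a colouring $c:\FIN\to2$, the block
sequences which are almost homogeneous for $c$ form an open set, and
this set is dense by Hindman's theorem. Hence $\fh_\FIN\le\fpar_H$.

By Theorem~\ref{thm:blass}, it remains to bound $\fpar_H$ by $\fs$ and
by $\fb$. For $A\subs\omega$, colour $x\in\FIN$ according to whether
$\min x\in A$. If $\la x_i:i\in\omega\ra$ is almost homogeneous for this
colouring, then $A$ does not split $\{\min x_i:i\in\omega\}$. So
$\fpar_H\le\fs$.

For an increasing $f\in\omega^\omega$, let $c_f(x)$ be the parity of the
number of pairs $k<l$ of consecutive elements of $x$ with $l>f(k)$. If
$\max x<\min y$, then
$$c_f(x\cup y)\equiv c_f(x)+c_f(y)+d(x,y)\pmod 2\,,$$
where $d(x,y)=1$ if $\min y>f(\max x)$, and $d(x,y)=0$ otherwise. Suppose
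that $\la x_i:i\in\omega\ra$ is almost homogeneous for $c_f$. Then
$d(x_i,x_j)$ is constant for all sufficiently large $i<j$. The constant
is $1$, as we see by taking $j$ much larger than $i$. Hence
$\min x_{i+1}>f(\max x_i)\ge f(i)$ for almost all $i$. So an unbounded
family of increasing functions gives a family of colourings with no
common almost homogeneous block sequence, and $\fpar_H\le\fb$.
\end{proof}

\end{document}
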